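\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathcal F}
\newcommand{\one}{\mathbf 1}

\title[UFO spaces without biduals]{On uniformly finitely extensible Banach spaces, without biduals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{46B03, 46B07, 46B28, 46B70}

\begin{document}

\begin{abstract}
Castillo, Ferenczi and Moreno proved that Uniformly Finitely Extensible Banach spaces (UFO) have the Uniform Approximation Property and are compactly extensible. We give a short proof that uses only the Hahn--Banach theorem and compactness in finite dimensions, with no biduals, local reflexivity or ultrapowers. It lowers the extension constant of a $\lambda$-UFO from $\lambda^2+\varepsilon$ to $\lambda+\varepsilon$, and it removes the approximation hypothesis from the corresponding result for pairs of spaces. We also shorten the proof of their type and cotype estimates for Ferenczi's uniformly convex hereditarily indecomposable space, which show that this space is not UFO.
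\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Spaces are real or complex, subspaces are closed, and $B_X$ is the closed unit ball of $X$. A Banach space $X$ is \emph{automorphic} if each isomorphism between subspaces $E_1,E_2$ of $X$, with $X/E_1$ and $X/E_2$ of equal density character, is the restriction of an automorphism of $X$. Lindenstrauss and Rosenthal \cite{LR} proved that $c_0$ has this property, and their work raised the problem of finding automorphic spaces other than $c_0(I)$ and $\ell_2(I)$. The following notions come from the study of that problem in \cite{MP,CP}.

\begin{defn}
A pair $(Y,X)$ of Banach spaces is \emph{compactly extensible} if each compact operator $\tau$ from a subspace of $Y$ into $X$ is the restriction of an operator $T:Y\to X$. It is \emph{uniformly compactly extensible} if one can arrange $\|T\|\le C\|\tau\|$ with $C$ depending only on the pair.
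\end{defn}

\begin{defn}
A pair $(Y,X)$ is \emph{$\lambda$-UFO} if each operator $\tau$ from a finite-dimensional subspace of $Y$ into $X$ has an extension $T:Y\to X$ with $\|T\|\le\lambda\|\tau\|$. It is \emph{UFO} if this holds for some $\lambda$.
\end{defn}

A space $X$ is given any of these names when the pair $(X,X)$ has it. Following Pe\l czy\'nski and Rosenthal \cite{PR}, $X$ has the \emph{$\mu$-Uniform Approximation Property} ($\mu$-UAP) if every finite-dimensional $F\subset X$ is fixed pointwise by an operator on $X$ of norm at most $\mu$ whose rank is bounded by a function of $\dim F$.

Moreno and Plichko \cite{MP} proved the implications
$$\text{automorphic}\ \Longrightarrow\ \text{compactly extensible}\ \Longrightarrow\ \text{UFO}$$
and asked whether the second can be reversed. The answer is the main result of Castillo, Ferenczi and Moreno \cite[Propositions 2.2 and 2.4]{CFM}. We state it with the constant obtained here.

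\begin{theorem}\label{main}
Let $X$ be a $\lambda$-UFO and $\varepsilon>0$. Then $X$ has the $(\lambda+\varepsilon)$-UAP, and every compact operator $\tau$ from a subspace of $X$ into $X$ has a compact extension $T:X\to X$ with $\|T\|\le(\lambda+\varepsilon)\|\tau\|$. Moreover, a Banach space is UFO if and only if it is compactly extensible, if and only if it is uniformly compactly extensible.
\end{theorem}

The proof in \cite{CFM} extends operators into $X^{**}$ by a weak$^*$ limit along an ultrafilter, and returns to $X$ by local reflexivity. This is done twice: first to get the Bounded Approximation Property (BAP), and then, using the BAP, to extend finite-rank operators with infinite-dimensional domain. The two rounds give the constant $\lambda^2+\varepsilon$. The UAP is deduced from the stability of UFO under ultrapowers, with a remark that the rank can also be read off from the construction.

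The contents of this note are the following.

Section 2 proves Theorem \ref{main}. The point is that no limit of extensions is needed. A finite-rank operator factors through a finite-dimensional quotient of the ambient space, and that quotient is almost isometrically a quotient of one finite-dimensional subspace. A single application of the UFO property, inside that subspace, gives the extension. The same device shows that the BAP hypothesis in the result for pairs \cite[Lemma 2.3]{CFM} can be dropped.

Sections 3 and 4 are independent of the proof of Theorem \ref{main}. They concern the result of \cite{CFM} with the longest proof, namely that Ferenczi's space $\FF$ is not near-Hilbert and hence not UFO. We do not revisit the results of \cite{CFM} on hereditarily UFO spaces or its other examples.

\section{Compactly extensible spaces}

We begin with two standard facts. The first is Mazur's choice of norming functionals. It is also used in \cite[Lemma 2.1]{CFM}, for a finite-dimensional domain; here it is applied to the range.

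\begin{lemma}\label{tools}
Let $Y$ be a Banach space and $\delta>0$.
\begin{itemize}
\item[(a)] If $\delta<1$ and $\tau$ is an operator of rank $n$ on a subspace $E\subset Y$, there is a subspace $H\subset Y$ of codimension at most $(1+2/\delta)^{2n}$ such that
$$(1-\delta)\|\tau e\|\le\|\tau\|\,\|e+h\|\qquad(e\in E,\ h\in H).$$
\item[(b)] If $H\subset Y$ has finite codimension, there is a finite-dimensional $G\subset Y$ such that every $y\in Y$ can be written $y=g+h$ with $g\in G$, $h\in H$ and $\|g\|\le(1+\delta)\|y\|$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By the usual volume bound, the unit sphere of $(\tau E)^*$ has a $\delta$-net $(\varphi_i)$ with at most $(1+2/\delta)^{2n}$ points. Extend each $\varphi_i\tau$ to $y_i^*\in Y^*$ with $\|y_i^*\|\le\|\tau\|$, and put $H=\bigcap_i\ker y_i^*$. Then
$$(1-\delta)\|\tau e\|\le\max_i|\varphi_i(\tau e)|=\max_i|y_i^*(e+h)|\le\|\tau\|\,\|e+h\|.$$

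(b) Let $Q:Y\to Y/H$ be the quotient map. As $G$ runs through the finite-dimensional subspaces with $Q(G)=Y/H$, the sets $Q\{g\in G:\|g\|<1+\delta\}$ form an upward directed open cover of the compact set $B_{Y/H}$. So one of them contains $B_{Y/H}$.
\end{proof}

The whole of the argument rests on the next lemma.

\begin{lemma}\label{key}
Let $(Y,X)$ be a $\lambda$-UFO pair, $E\subset Y$ any subspace, and $0<\delta<1$. Every operator $\tau:E\to X$ of rank $n$ has an extension $T:Y\to X$ with
$$\|T\|\le\lambda\,\frac{1+\delta}{1-\delta}\,\|\tau\|\qquad\text{and}\qquad\operatorname{rank}T\le(1+2/\delta)^{2n}.$$
\end{lemma}

\begin{proof}
Take $H$ and then $G$ from Lemma \ref{tools}. By (a), the formula $s(e+h)=\tau e$ defines an operator on $E+H$ of norm at most $\|\tau\|/(1-\delta)$. Extend the restriction of $s$ to the finite-dimensional space $G\cap(E+H)$ to an operator $R:Y\to X$ with $\|R\|\le\lambda\|s\|$. Since $R$ vanishes on $G\cap H$, the formula
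$$T(g+h)=Rg\qquad(g\in G,\ h\in H)$$
defines a linear map on $G+H=Y$. It vanishes on $H$, which bounds its rank, and $\|T\|\le(1+\delta)\|R\|$ by (b). Finally, if $e=g+h\in E$, then $g=e-h$ lies in $G\cap(E+H)$, so $Te=Rg=s(e-h)=\tau e$.
\end{proof}

\begin{proposition}\label{UAP}
A $\lambda$-UFO has the $(\lambda+\varepsilon)$-UAP for every $\varepsilon>0$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{key} to the inclusion $F\to X$ of a finite-dimensional subspace, with $\delta$ so small that $\lambda(1+\delta)/(1-\delta)\le\lambda+\varepsilon$.
\end{proof}

Compact operators are now handled by the usual series argument, as in \cite{CFM}.

\begin{proposition}\label{compact}
Let $X$ be a $\lambda$-UFO, $E\subset X$ a subspace and $\varepsilon>0$. Every compact $\tau:E\to X$ has a compact extension $T:X\to X$ with $\|T\|\le(\lambda+\varepsilon)\|\tau\|$.
\end{proposition}

\begin{proof}
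If a finite-rank operator $P$ of norm at most $\lambda+1$ fixes a finite $\eta$-net of $\tau(B_E)$, then $\|\tau-P\tau\|\le(\lambda+2)\eta$. So, by Proposition \ref{UAP}, $\tau$ is a norm limit of finite-rank operators.

Given $0<\delta<1$, we can therefore write $\tau=\sum_k\tau_k$ with each $\tau_k$ of finite rank and $\sum_k\|\tau_k\|\le(1+\delta)\|\tau\|$. Let $T_k$ be the extension of $\tau_k$ given by Lemma \ref{key}. Then $T=\sum_kT_k$ is compact, extends $\tau$, and has norm at most $\lambda(1+\delta)^2(1-\delta)^{-1}\|\tau\|$. Take $\delta$ small.
\end{proof}

The remaining implication in Theorem \ref{main} is the earlier result of Moreno and Plichko \cite{MP}. We include a gliding hump proof so that nothing has to be quoted.

\begin{proposition}\label{converse}
A compactly extensible pair $(Y,X)$ is UFO.
\end{proposition}

\begin{proof}
Suppose first that $H\subset Y$ has finite codimension $k$ and that $X$-valued operators on finite-dimensional subspaces of $H$ extend to $Y$ with a uniform constant $C$. Then $(Y,X)$ is UFO. Indeed, given $\tau:F\to X$ with $F\subset Y$ finite-dimensional, extend $\tau|_{F\cap H}$ to $R$ with $\|R\|\le C\|\tau\|$. The operator $\tau-R|_F$ has rank at most $k$, so an Auerbach basis of its range and the Hahn--Banach theorem extend it with norm at most $k(1+C)\|\tau\|$.

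Hence, if $(Y,X)$ is not UFO, we can start from $H_0=Y$ and choose inductively:
\begin{itemize}
\item a finite-dimensional $F_n\subset H_{n-1}$ and a norm one operator $\tau_n:F_n\to X$ with no extension to $Y$ of norm at most $4^n$;
\item by Lemma \ref{tools}(a), a finite-codimensional $H_n\subset H_{n-1}$ with $\|x\|\le2\|x+h\|$ for $x\in F_1+\dots+F_n$ and $h\in H_n$.
\end{itemize}
On the closed span of the $F_n$, the coordinate projections $P_n$ onto $F_n$ have norm at most $4$. So $\tau=\sum_n2^{-n}\tau_nP_n$ is compact. If $T$ extended $\tau$ to $Y$, then $2^nT$ would extend $\tau_n$, and $\|T\|>2^n$ for every $n$. Thus $(Y,X)$ is not compactly extensible.
\end{proof}

Propositions \ref{UAP}, \ref{compact} and \ref{converse} prove Theorem \ref{main}. The version for pairs is proved in \cite[Lemma 2.3]{CFM} when $X$ has the BAP. That hypothesis is unnecessary.

\begin{proposition}\label{pairs}
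Let $(Y,X)$ be a $\lambda$-UFO pair, $E\subset Y$ a subspace and $\varepsilon>0$. Every compact $\tau:E\to X$ is a norm limit of finite-rank operators and has a compact extension $T:Y\to X$ with $\|T\|\le(\lambda+\varepsilon)\|\tau\|$.
\end{proposition}

\begin{proof}
Let $\eta>0$. Take a finite $\eta/2$-net $(x_i)$ of $\tau(B_E)$, choose $x_i^*\in B_{X^*}$ norming $x_i$, and put $H=\bigcap_i\ker(x_i^*\tau)$. Then $H$ has finite codimension in $E$ and $\|\tau|_H\|\le\eta$. Choose $G\subset E$ by Lemma \ref{tools}(b), applied in $E$ with $\delta=1$. Extend $\tau|_{G\cap H}$ to $R:Y\to X$ with $\|R\|\le\lambda\eta$. Since $\tau-R$ vanishes on $G\cap H$, the formula $u(g+h)=\tau g-Rg$ defines a finite-rank operator on $E$. Each $e\in B_E$ can be written $e=g+h$ with $\|g\|\le2$ and $\|h\|\le3$, so
$$\|\tau e-ue\|=\|\tau h+Rg\|\le(3+2\lambda)\eta.$$
This proves the first assertion. The second paragraph of the proof of Proposition \ref{compact} now applies unchanged.
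\end{proof}

\noindent\textbf{Remarks.} By Lemma \ref{key} and Propositions \ref{converse} and \ref{pairs}, the four conditions of \cite[Lemma 2.3]{CFM} are equivalent for every pair of Banach spaces. For real scalars the exponent $2n$ in Lemma \ref{key} can be replaced by $n$, which recovers the rank estimate noted in \cite{CFM}.

\section{A uniformly convex counterexample}

Write $p(X)$ for the supremum of the types of $X$ and $q(X)$ for the infimum of its cotypes. The space is \emph{near-Hilbert} if both equal $2$. Castillo and Plichko \cite{CP} proved that a UFO is either an $\mathcal L_\infty$-space or near-Hilbert.

Ferenczi's uniformly convex hereditarily indecomposable space $\FF$ \cite{F} depends on parameters $1<q<\infty$ and $0<\theta<1$. Define $p$ by $1/p=1-\theta+\theta/q$. The following is \cite[Proposition 4.4]{CFM}.

\begin{proposition}\label{type}
One has $p(\FF)\le p$ and $q(\FF)\ge q/\theta$. Moreover:
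\begin{itemize}
\item[(1)] if $q\ge2$, then $\FF$ has type $(1-\theta/2)^{-1}$ and cotype $q/\theta$, so $q(\FF)=q/\theta$;
\item[(2)] if $q\le2$, then $\FF$ has type $p$ and cotype $2/\theta$, so $p(\FF)=p$.
\end{itemize}
\end{proposition}

Since $p<q/\theta$, the space $\FF$ is not near-Hilbert. Being reflexive and infinite-dimensional, it is not an $\mathcal L_\infty$-space. So it is not UFO, and therefore not automorphic.

The difficult inequality is $q(\FF)\ge q/\theta$. In \cite{CFM} it rests on two results: an inductive decomposition of all norming functionals, adapted from Androulakis and Schlumprecht \cite{AS}, and the theorem of Kutzarova and Lin \cite{KL} on copies of $\ell_\infty^n$ in Schlumprecht's space. We replace the first by an estimate of a single special functional. Of the second we need only a crude form, which we prove directly.

\section{Type and cotype of $\FF$}

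Let $f(x)=\log_2(x+1)$. For $x\in c_{00}$ and an interval $I\subset\N$, let $Ix$ be the restriction of $x$ to $I$. The indicator of a finite set $A$ is $\one_A$. Schlumprecht's norm \cite{S} satisfies
\begin{equation}\label{S}
\|x\|_S=\|x\|_\infty\vee\sup_{l\ge2}\frac{\nu_l(x)}{f(l)},\qquad\text{where}\quad\nu_l(x)=\sup_{I_1<\dots<I_l}\sum_{i=1}^l\|I_ix\|_S.
\end{equation}
It is $1$-unconditional and invariant under translations, and $\|\one_A\|_S=|A|/f(|A|)$ \cite{S}. Thus
$$w_A=\frac{f(|A|)}{|A|}\one_A$$
has norm one.

The space $\FF$ is obtained by complex interpolation on the strip $0\le\operatorname{Re}z\le1$, with a space $X_t=(c_{00},\|\cdot\|_t)$ at $z=it$ and $\ell_q$ at $z=1+it$. The unit vectors form a normalized bimonotone basis of all these spaces. We use the following facts from the construction in \cite{F}; see also \cite[Section 5]{CFM}. Throughout, $t$ lies in the set of full measure fixed there.

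\begin{itemize}
\item[(F1)] For $x\in c_{00}$,
$$\|x\|_t=\|x\|_\infty\vee\sup_{\substack{l\ge2\\ I_1<\dots<I_l}}\frac1{f(l)}\sum_{i=1}^l\|I_ix\|_t\vee\sup_{G,\,I}|\langle G(it),Ix\rangle|,$$
where $G$ runs through the \emph{special functions}. Each is built from $k\ge2$ analytic functions $G_1<\dots<G_k$ with finite successive ranges, and $G(it)$ is a unimodular multiple of $f(k)^{-1/2}\sum_jG_j(it)$. Each $G_j(it)$ belongs to $B_{X_t^*}$ and is $1/f(n_j)$ times a sum of $n_j$ successive elements of $B_{X_t^*}$, so $\|G_j(it)\|_\infty\le1/f(n_j)$. For $j\ge2$ one has $n_j=\sigma(G_1,\dots,G_{j-1})$, where $\sigma$ is an injection into $\N$ that does not depend on $t$.

\item[(F2)] \cite[Lemma 1 and Theorem 1]{F} There are probability measures $\mu_0,\mu_1$ on $\R$ such that every bounded analytic $\Phi$ on the strip, with values supported in a fixed finite set, satisfies
$$\|\Phi(\theta)\|_\FF\le\Big(\int\|\Phi(it)\|_t\,d\mu_0\Big)^{1-\theta}\Big(\int\|\Phi(1+it)\|_q\,d\mu_1\Big)^{\theta}.$$
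Each $x\in c_{00}$ equals $\Phi(\theta)$ for such a $\Phi$ whose boundary values have norm $\|x\|_\FF$ almost everywhere.

\item[(F3)] \cite[Proposition 1]{F} If $x_1<\dots<x_m$ are normalized in $\FF$, then $\|\sum_i x_i\|_\FF\ge m^{1/p}/f(m)^{1-\theta}$.

\item[(F4)] \cite[proof of Proposition 3]{F} The modulus of convexity of $\FF$ is of power type $\max(2,q)/\theta$.
\end{itemize}

As in \cite{AS}, the injectivity of $\sigma$ forces large weights far out on the basis. The additional observation here is that the factor $f(k)^{-1/2}$ then keeps the special functionals strictly below the norm, so they can be discarded.

\begin{lemma}\label{far}
For every $d$ there is $N$ such that $\|x\|_t=\|x\|_S$ for all $t$ and all $x$ having at most $d$ nonzero coordinates, all of them beyond $N$.
\end{lemma}

\begin{proof}
Choose $M$ with $f(M)\ge4d$. Only finitely many sequences have $\sigma$-value at most $M$. Choose $N$ so that all their terms have range in $[1,N]$.

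Let $x\ne0$ be as in the statement, $I$ an interval and $G$ a special function. Let $G_{j_0}$ be the first term whose range is not contained in $[1,N]$; if there is none, then $\langle G(it),Ix\rangle=0$. The terms before $G_{j_0}$ vanish on $Ix$. The terms after it have $n_j>M$ and disjoint supports. Since $\|x\|_1\le d\|x\|_t$, we get
$$|\langle G(it),Ix\rangle|\le\frac1{\sqrt{f(2)}}\Big(\|x\|_t+\frac{\|x\|_1}{f(M)}\Big)\le\frac{5}{4\sqrt{f(2)}}\,\|x\|_t.$$
The last constant is less than $1$, so the third term in (F1) can be deleted for $x$. In both (F1) and \eqref{S} we can also delete the families in which some $I_ix=x$, since they give at most $1/f(2)$ times the norm. What remains is the same recursion for the two norms, involving only restrictions of $x$ with smaller support. Induction on the size of the support finishes the proof.
\end{proof}

The next lemma is the Kutzarova--Lin theorem \cite{KL} with $22$ in place of $1+\varepsilon$. We prove it at the end of the section.

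\begin{lemma}\label{flat}
For every $n$ there are disjoint nonempty finite sets $A_1,\dots,A_n\subset\N$ with $\|w_{A_1}+\dots+w_{A_n}\|_S\le22$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{type}]
The interpolation steps are those of \cite{CFM}. Take $A_1,\dots,A_n$ from Lemma \ref{flat} and put $a_j=|A_j|$. Translate all the sets together beyond the $N$ given by Lemma \ref{far} for $d=\sum_ja_j$. For signs $\epsilon_j$, let
$$\Phi(z)=\sum_{j=1}^n\epsilon_j\frac{f(a_j)^{1-z}}{a_j^{\,1-z+z/q}}\one_{A_j},\qquad v_j=\frac{f(a_j)^{1-\theta}}{a_j^{1/p}}\one_{A_j}.$$
Coordinatewise, $|\Phi(it)|=\sum_jw_{A_j}$, so $\|\Phi(it)\|_t=\|\Phi(it)\|_S\le22$. Also $\|\Phi(1+it)\|_q=n^{1/q}$. Hence (F2) gives
$$\Big\|\sum_{j=1}^n\epsilon_jv_j\Big\|_\FF\le22\,n^{\theta/q},$$
while $\|v_j\|_\FF\ge1$ by (F3). Therefore $q(\FF)\ge q/\theta$. Applying (F3) to the unit vectors with arbitrary signs gives $p(\FF)\le p$.

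By (F4) and the theorem of Figiel and Pisier that a modulus of convexity of power type $c$ implies cotype $c$ \cite[Theorem 1.e.16]{LT}, the space $\FF$ has cotype $\max(2,q)/\theta$.

The assertions on type are the classical interpolation of type (compare \cite[Proposition 2.2]{C}). Let $r=\min(2,q)$ and $1/s=1-\theta+\theta/r$, and let $C_r$ be the type $r$ constant of $\ell_q$. Given nonzero $x_1,\dots,x_n\in c_{00}$, put $b_j=\|x_j\|_\FF$ and $B=\sum_jb_j^s$. By (F2), choose $\Phi_j$ with $\Phi_j(\theta)=x_j/b_j$ and boundary values of norm one. The function
$$\Psi(z)=\sum_j\epsilon_j\,b_j^{\,s(1-z+z/r)}\Phi_j(z)$$
takes the value $\sum_j\epsilon_jx_j$ at $\theta$. Almost everywhere, $\|\Psi(it)\|_t\le B$ and $\mathbb E\|\Psi(1+it)\|_q\le C_rB^{1/r}$, where $\mathbb E$ is the average over signs. By (F2) and Jensen's inequality,
$$\mathbb E\Big\|\sum_j\epsilon_jx_j\Big\|_\FF\le B^{1-\theta}(C_rB^{1/r})^\theta=C_r^\theta B^{1/s}.$$
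So $\FF$ has type $s$. This equals $(1-\theta/2)^{-1}$ if $q\ge2$, and $p$ if $q\le2$.
\end{proof}

It remains to prove Lemma \ref{flat}. The tools are the estimate for averages and the splitting according to the size of $l$, both familiar from \cite{S,GM}. The finer ``yardstick'' construction of \cite{KL} is also treated in \cite{FS}. Allowing a large constant lets us simply alternate between averaging and appending a long flat vector.

\begin{proof}[Proof of Lemma \ref{flat}]
The norms $\nu_l$ increase with $l$ and are dominated by $\|\cdot\|_1$. We need two estimates. First, if $x_1<\dots<x_K$ have $S$-norm at most $C$, then
\begin{equation}\label{average}
\nu_l\Big(\frac1K\sum_{k=1}^Kx_k\Big)\le C\Big(1+\frac lK\Big).
\end{equation}
Indeed, $l$ successive intervals have at most $K+l$ nonempty intersections with the ranges of the $x_k$. Second, for fixed $l$,
\begin{equation}\label{long}
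\nu_l(w_A)\le2\quad\text{whenever $m=|A|$ is large enough.}
\end{equation}
Indeed, the intervals containing at least $m/f(m)^2$ points of $A$ contribute in total at most $f(m)/f(m/f(m)^2)$, which tends to $1$. The others contribute at most $l/f(m)$.

Fix $n$, and put $L=2^n$ and $K=nL$. Suppose that $x\in c_{00}$ satisfies $\|x\|_S\le C$, where $C\ge4$. Let $y$ be the average of $K$ successive translates of $x$. Then $\|y\|_S\le C$, and $\nu_L(y)\le(1+1/n)C$ by \eqref{average}. Choose $L'>L$ with $f(L')\ge\|y\|_1$. By \eqref{long}, choose $A$ to the right of $y$ with $|A|\ge K^n$ and $\nu_{L'}(w_A)\le2$. We have
$$\frac{\nu_l(y+w_A)}{f(l)}\le\frac{\nu_l(y)}{f(l)}+\frac{\nu_l(w_A)}{f(l)}\le
\begin{cases}
\big((1+1/n)C+2\big)/f(2)&\text{if }2\le l\le L,\\[2pt]
C+2/n&\text{if }L<l\le L',\\[2pt]
1+1&\text{if }l>L'.
\end{cases}$$
Since $f(2)>3/2$ and $C\ge4$, each of these is at most $(1+1/n)C$. Also $\|y+w_A\|_\infty\le C$. So \eqref{S} gives $\|y+w_A\|_S\le(1+1/n)C$.

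Start with $C=4$ and $x=w_A$ for some $A$ with $|A|\ge K^n$, and perform this step $n-1$ times. Let $m_j\ge K^n$ be the size of the $j$th set introduced; its vector is averaged $n-j$ times afterwards. We end with a vector of norm at most $4(1+1/n)^n<11$, of the form
$$x=\sum_{j=1}^n\frac{f(m_j)}{|A_j|}\one_{A_j},\qquad|A_j|=K^{n-j}m_j,$$
where the $A_j$ are disjoint. Since $|A_j|\le m_j^2$, we have $f(|A_j|)\le2f(m_j)$. Thus $0\le\sum_jw_{A_j}\le2x$ coordinatewise, and unconditionality gives the result.
\end{proof}

\end{document}
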